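# A short proof of the local-compatibility theorem for survey propagation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Tu, Mao and Zhao's *Is SP BP?* says that weighted survey propagation equals state-decoupled belief propagation for all weights exactly when every constraint is locally compatible. We prove sufficiency by one chain of inclusions, and necessity by one choice of weights that leaves a single term in each update. The same argument identifies the role of the initial messages, which the original statement leaves unspecified.

## 1. Previous results and what is new

Survey propagation (SP) is due to Mézard, Parisi and Zecchina [1]. It was formulated for general constraint satisfaction problems (CSPs) in [2]. For $k$-SAT, Braunstein and Zecchina [3] showed that SP is belief propagation (BP) on an extended model. Maneva, Mossel and Wainwright [4] extended this to a weighted family of algorithms.

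Tu, Mao and Zhao [5] generalized both the weighted algorithm and the Markov random field of [4] to arbitrary CSPs. They call the algorithm *weighted probabilistic token passing* (PTP), and compare it with a variant of BP on that field, *state-decoupled BP* (SDBP). Their main result is the following.

> **[5, Theorem 5].** If every constraint is locally compatible, then SDBP and weighted PTP with the same weights are equivalent: their normalized constraint-to-variable messages coincide. Conversely, if this equivalence holds for every choice of weights, then every constraint is locally compatible.

This concerns one particular field. For derivations of SP from BP on other auxiliary models, see [6].

The only proof I know is the one in [5]. My references are to the arXiv text; I have not compared the later journal version or the thesis [7]. That proof expands both updates and passes through six quantified equivalences. The first infers equality of individual factors from equality of normalized sums of products, without justification. The second infers equality of two sets from equality of two weights, which fails when both weights are forced to vanish.

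**What is new.**

* **A simpler proof.** A single test replaces the chain of equivalences. It leaves one term in each sum, so neither of the two inferences above is needed. The inclusion used for sufficiency is the observation of [5]. The whole proof is Section 3, and it uses only the definitions in Section 2.
* **The exact scope of the theorem.** "Equivalent" can mean that the updates agree on all messages, or only on messages that the constraints could have sent. The proof in [5] uses the second reading. We prove sufficiency under that reading for every CSP. We prove necessity under the first reading for every CSP, and under the second for every arc-consistent CSP. Under the second reading the unrestricted converse is false (Example 1), and we give the exact condition that replaces it.

Sections 4 and 5 contain counterexamples and complements. The proof does not depend on them.

## 2. Definitions and statement

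The algorithms and local compatibility are those of [5], in shorter notation. We write $[\cdot]$ for an indicator and $\delta_t$ for the point mass at $t$.

**Constraints and tokens.** Variables take values in a finite set $\chi$. A constraint $c$ is a nonempty relation $\Gamma_c\subseteq\chi^{V(c)}$. As in [5], each constraint involves at least two variables, and each variable lies in at least two constraints.

Let $A_c(v)$ be the projection of $\Gamma_c$ onto $v\in V(c)$. Call the CSP *arc-consistent* if $A_c(v)$ does not depend on $c$. This holds in particular when all projections equal $\chi$, as in $k$-SAT, graph colouring and parity checks.

A *token* is a nonempty subset of $\chi$, and a *rectangle* is a tuple of tokens. Inclusions and intersections of tuples are taken coordinatewise. For a rectangle $y$ on $V(c)\setminus\{v\}$, put

$$F_c^v(y)=\{x_v:\ x\in\Gamma_c,\ x_u\in y_u\text{ for all }u\ne v\}.$$

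This set is increasing in $y$, and its largest value is $A_c(v)$. Its nonempty values are the *forceable* tokens.

**Weights and inputs.** A choice of *weights* (the "obedience conditionals" of [5]) consists of numbers $\omega_u(s\mid r)\ge0$, for variables $u$, tokens $s$ and sets $r\subseteq\chi$. The only requirement is

$$\omega_u(s\mid r)=0\quad\text{unless }s\subseteq r. \tag{1}$$

Ordinary SP is the case $\omega_u(s\mid r)=[s=r]$.

An *input* is a family of constraint-to-variable messages, each a probability distribution on tokens. We represent it by independent random tokens $T_{b\to u}$. It is *admissible* if $T_{b\to u}\subseteq A_b(u)$ almost surely for all $b,u$. Inputs supported on forceable tokens are admissible. If all projections equal $\chi$, every input is admissible.

**The two updates.** Fix an *edge* $(c,v)$, where $v\in V(c)$, and put $U=V(c)\setminus\{v\}$. For $u\in U$ let

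$$B_u=\bigcap_{b\ne c}T_{b\to u},\qquad A_u=\bigcap_{b\ne c}A_b(u),$$

where $b$ ranges over the other constraints on $u$. Write $B=(B_u)$, $A=(A_u)$ and $F=F_c^v$.

Call a rectangle $y$ on $U$ *live* if $F(y)\neq\emptyset$. For live $y$, define $G(y)=(G_u(y))_{u\in U}$ by

$$G_u(y)=F_c^u\big(F(y),\,y_{U\setminus\{u\}}\big),$$

with $F(y)$ placed at coordinate $v$. Like $F$, the map $G$ is increasing.

The new messages from $c$ to $v$ are the normalizations of the following functions of a token $t$:

$$\text{PTP:}\qquad P(t)=\sum_{y:\,F(y)=t}\ \prod_{u\in U}\mathbb E\,\omega_u(y_u\mid B_u), \tag{2}$$

$$\text{SDBP:}\qquad S(t)=\sum_{y:\,F(y)=t}\ \prod_{u\in U}\mathbb E\,\omega_u\big(y_u\mid B_u\cap G_u(y)\big). \tag{3}$$

These are the defining rules of [5] with the variable-to-constraint messages substituted. In PTP that message is proportional to $\mathbb E\,\omega_u(s\mid B_u)$. In SDBP it is $\lambda_u(s,r)=\mathbb E\,\omega_u(s\mid B_u\cap r)$. SDBP then forms the BP message

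$$\rho(s,t)=\sum_{y:\,F(y)=t}\ \prod_{u\in U}\lambda_u\big(y_u,F_c^u(s,y_{U\setminus\{u\}})\big) \tag{4}$$

and keeps the diagonal $S(t)=\rho(t,t)$.

The updates *agree at the edge* if $P=\kappa S$ for some $\kappa>0$. That is, the normalized messages are equal, or both are undefined. The updates *agree* if they agree at every edge.

**Local compatibility.** The constraint $c$ is *locally compatible* if, at each of its edges,

$$A\subseteq G(y)\quad\text{for every live }y. \tag{LC}$$

**Theorem.** *For every CSP the following hold.*

**(a)** *If every constraint is locally compatible, the updates agree for all weights on all admissible inputs. Started from a common admissible input, the two algorithms produce the same constraint-to-variable messages at every iteration.*

**(b)** *If the updates agree for all weights on all inputs, every constraint is locally compatible.*

**(c)** *The updates agree for all weights on all admissible inputs if and only if, at every edge, $A\subseteq G(y)$ for every live $y\subseteq A$. For an arc-consistent CSP, this holds if and only if every constraint is locally compatible.*

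## 3. Proof

**Lemma.** *Fix an edge and a tuple $D=(D_u)_{u\in U}$ of subsets of $\chi$. Consider the condition*

$$D\subseteq G(y)\quad\text{for every live }y\subseteq D. \tag{$*$}$$

1. *If $(*)$ holds, then $P=S$ for all weights and all inputs with $B\subseteq D$ almost surely.*
2. *If, on one input with $B=D$ almost surely, the updates agree at this edge for all weights, then $(*)$ holds.*

*Proof.* 1. By (1), a rectangle $y\not\subseteq D$ contributes zero to both (2) and (3). A live $y\subseteq D$ contributes equally to both, since $B\subseteq D\subseteq G(y)$.

2. Given a live $y\subseteq D$, take

$$\omega_u(s\mid r)=[s=y_u]\,[r=D_u]\qquad(u\in U).$$

These weights satisfy (1). Only the term $y$ can survive in (2) and (3), so

$$P=\delta_{F(y)},\qquad S=[D\subseteq G(y)]\;\delta_{F(y)}.$$

Agreement forces $D\subseteq G(y)$. ∎

*Proof of the Theorem.* (a) Admissible inputs have $B\subseteq A$, so part 1 applies with $D=A$. The outputs are again admissible, since $F(y)\subseteq A_c(v)$. Agreement therefore persists through the iterations.

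(b) Apply part 2 to the input with every $T_{b\to u}=\chi$. It gives $G_u(y)=\chi\supseteq A_u$ for every live $y$.

(c) The admissible input $T_{b\to u}=A_b(u)$ has $B=A$, so the first assertion is the Lemma with $D=A$. Suppose that this condition holds and the CSP is arc-consistent, so that $A_u=A_c(u)$. If $y$ is live, then so is $y\cap A$, and hence $A\subseteq G(y\cap A)\subseteq G(y)$. This is (LC). The reverse implication is immediate. ∎

Each converse uses just one input. The input used in (c) consists of forceable tokens, so (c) also holds with "supported on forceable tokens" in place of "admissible". The summary messages of [5] agree in (a) as well, because both algorithms compute them as $\mathbb E\,\omega_v(\,\cdot\mid\bigcap_b T_{b\to v})$.

## 4. The qualifications are necessary

For the first two examples let $\chi=\{0,1,2,3\}$, $K=\{1,2,3\}$ and $N=\{(i,j)\in K^2:i\ne j\}$.

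**Example 1: arc consistency cannot be dropped from the last assertion of (c).** Put three constraints on the same two variables, with relations $N$, $N$ and $N\cup\{(0,0)\}$. At every edge $A=K$. For a token $y\subseteq K$, the set $F(y)$ contains at least two elements of $K$, so $G(y)\supseteq K$. By (c), the updates agree for all weights on all admissible inputs.

However, at the third constraint the token $y=\{0\}$ is live and has $G(y)=\{0\}$. So that constraint is not locally compatible.

**Example 2: admissibility cannot be dropped from (a).** Delete the third constraint. Now $G(y)=K=A$ for every live $y$, so (LC) holds. Take the input with all tokens equal to $\chi$, and the weights

$$\omega(s\mid r)=[s=\{1\}][r=\chi]+[s=\{2\}][r=K].$$

Then $P=\delta_{\{2,3\}}$, while $S=\delta_{\{1,3\}}$.

**Example 3: the case $P\neq0=S$ must count as disagreement.** Let $\chi=\{0,1\}$. Take two copies of the constraint $u\vee w$, regarded as a constraint on $\{u,v,w\}$.

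At the edges to $u$ and $w$ we always have $1\in F(y)$. Hence every coordinate of $G(y)$ is $\chi$, and $P=S$. At an edge to $v$, the only forceable token is $\chi$. Thus the normalized messages are equal whenever both are defined.

Yet at an edge to $v$, the live rectangle $y_u=\{1\}$, $y_w=\{0\}$ has $G_u(y)=\{1\}$, violating (LC). So any proof of the general converse must count a vanishing output as a disagreement, as ours does.

## 5. Complements

### Positive weights

The constraint in Example 3 is a Cartesian product. This is the only obstacle to proving the converse with nonzero outputs.

Call a relation *indecomposable* if it is not a product of relations on two complementary nonempty sets of variables. Call weights *positive* if $\omega_u(s\mid r)>0$ for all tokens $s\subseteq r$.

**Proposition.** *Suppose that $\Gamma_c$ is indecomposable and $D_u\supseteq A_c(u)$ for all $u\in U$. Then part 2 of the Lemma needs agreement only for positive weights, and for those weights both outputs are nonzero.*

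This covers the choices of $D$ in (b) and in the arc-consistent case of (c).

*Proof.* Regard the $\omega_u(s\mid r)$ with $s\subseteq r$ as indeterminates, in one block for each $u\in U$. With $B=D$, every nonzero $P(t)$ or $S(t)$ is a polynomial that is homogeneous of degree one in each block.

Identify assignments with rectangles of singletons. Choose a live assignment $z$ and put $t_0=F(z)$. Since $z\subseteq D\cap G(z)$, both $P(t_0)$ and $S(t_0)$ are positive for positive weights. Agreement on the open set of positive weights gives the polynomial identities

$$P(t)\,S(t_0)=P(t_0)\,S(t)\quad\text{for all }t. \tag{5}$$

Write $P(t)=g\,Q_t$, where $g$ is a greatest common divisor of the $P(t)$. By homogeneity, $g$ has degree one in the blocks of some set $I\subseteq U$ and involves no others. The $Q_t$ involve only the remaining blocks.

For an assignment $x\in\prod_u D_u$, substitute $\omega_u(s\mid D_u)=[s=\{x_u\}]$. Then $P(t)$ becomes $[F(x)=t]$. Summing over the tokens $t$ that contain a given value $\alpha$ yields

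$$[(x,\alpha)\in\Gamma_c]=g(x_I)\sum_{t\ni\alpha}Q_t(x_{U\setminus I}).$$

So $\Gamma_c$ is a product across $I$ and its complement. Indecomposability gives $I=\emptyset$, and $g$ is constant.

By (5), $P(t_0)$ now divides $S(t_0)$. Their degrees are equal, so $S=\kappa P$ for a nonzero constant $\kappa$. For a live $y\subseteq D$, the monomial $\prod_u\omega_u(y_u\mid D_u)$ occurs in $P(F(y))$, and hence in $S(F(y))$. In (3), only the term $y$ can supply it. Thus $D\cap G(y)=D$. ∎

### Ordinary BP and 3-colouring

The other negative conclusion of [5] is that ordinary BP on this field does not stay state-decoupled for 3-colouring. Here *state-decoupled* means that $\rho(s,t)$ does not depend on the token $s\subseteq t$. Their computation [5, Lemma 13] is also short in the present notation.

Take $\chi=\{i,j,k\}$, the weights $[s=r]$, and state-decoupled incoming messages, represented by the $T_{b\to u}$. Then (4) is the ordinary BP update. Only $y=\{k\}$ has $F(y)=\{i,j\}$, so

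$$\rho(\{i\},\{i,j\})-\rho(\{i,j\},\{i,j\})=\Pr\big(B\cap\{j,k\}=\{k\}\big)-\Pr\big(B=\{k\}\big)=\Pr\big(B=\{i,k\}\big).$$

Suppose every message gives positive mass to $\chi$, and some message gives positive mass to a pair of colours. Then the right side is positive for some edge and some ordering of the colours. So decoupling is lost after one step.
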